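\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=0pt,topsep=2pt}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\epsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Lehel's conjecture in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Bessy and Thomass\'e, conjectured by Lehel, every $2$-edge-colored complete graph can be partitioned into a red cycle and a blue cycle. For the random graph $G(n,p)$, Lang and Lo showed that a large constant number of monochromatic cycles is enough when $p\geq Cn^{-1/4}$, and Bal and DeBiasio showed that two are not enough when $p\leq 1/2$.

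We determine the exact number for every $p\geq C\sqrt{\log n/n}$, a range which is optimal up to the constant $C$. With high probability, three cycles suffice for every coloring, and two suffice for every coloring if and only if the minimum degree is at least $n/2$. The proof carries the robust subgraphs and absorbing paths of DeBiasio and Nelsen over to sparse graphs, and does not use the regularity lemma.
\end{abstract}

\section{Introduction}

All colorings in this paper are edge colorings. As is usual in this subject, an edge counts as a cycle of its color, while a single vertex and the empty set count as cycles of either color. Let $\cp_r(G)$ be the least $k$ such that, in every $r$-coloring of $G$, the vertex set can be partitioned into at most $k$ monochromatic cycles. We say that $G$ has the \emph{Lehel property} if every $2$-coloring of $G$ has a partition into a red cycle and a blue cycle.

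In 1979, Lehel conjectured that complete graphs have this property. After proofs for large $n$ by \L uczak, R\"odl, and Szemer\'edi \cite{LRS} and by Allen \cite{Al}, the conjecture was settled by Bessy and Thomass\'e \cite{BT}.

\begin{theorem}[Bessy, Thomass\'e]
$K_n$ has the Lehel property for every $n$.
\end{theorem}

For more colors, Erd\H os, Gy\'arf\'as, and Pyber \cite{EGP} bounded $\cp_r(K_n)$ by a function of $r$. Much of the later work asks how far the host graph can be from complete. Balogh, Bar\'at, Gerbner, Gy\'arf\'as, and S\'ark\"ozy \cite{BBGGS} conjectured that minimum degree above $3n/4$ forces the Lehel property, and showed that the constant $3/4$ cannot be lowered. DeBiasio and Nelsen \cite{DN} proved the asymptotic form of this conjecture.

\begin{theorem}[DeBiasio, Nelsen]\label{DNthm}
For fixed $\ep>0$ and large $n$, every $n$-vertex graph with minimum degree at least $(3/4+\ep)n$ has the Lehel property.
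\end{theorem}

Letzter \cite{Let} then removed the error term. Allen, B\"ottcher, Lang, Skokan, and Stein \cite{ABLSS} proved that minimum degree $(2/3+\ep)n$ gives $\cp_2(G)\leq3$ for large $n$.

Bal and DeBiasio \cite{BD} began the study of such partitions in the random graph $G(n,p)$. They showed that for $p=o((\log n/n)^{1/r})$ no bounded number of monochromatic trees is enough even to cover the vertices. Kohayakawa, Mota, and Schacht \cite{KMS} proved that for two colors and $p\gg\sqrt{\log n/n}$ there is a partition into two monochromatic trees; see \cite{BKS} for tree covers with more colors. Kor\'andi, Mousset, Nenadov, \v Skori\'c, and Sudakov \cite{KMNSS} obtained covers by boundedly many monochromatic cycles, not necessarily disjoint, for $p\geq n^{-1/r+\ep}$. Lang and Lo \cite{LL} obtained partitions.

\begin{theorem}[Lang, Lo]\label{LLthm}
If $r\geq2$ and $p\geq 2^9r^5n^{-1/(2r)}$, then with high probability $\cp_r(G(n,p))\leq 1000r^4\log r$.
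\end{theorem}

Lang and Lo also report an observation of Bal and DeBiasio that two cycles do not suffice when $r=2$ and $p\leq1/2$. This leaves open the random version of Lehel's problem: what is $\cp_2(G(n,p))$, and when does $G(n,p)$ have the Lehel property? The minimum degree theorems give two cycles for fixed $p>3/4$ and three for fixed $p>2/3$. For smaller $p$, Theorem \ref{LLthm} gives about $11000$. We answer both questions.

\begin{theorem}\label{main}
There is a constant $C$ such that if $C\sqrt{\log n/n}\leq p=p(n)\leq 1$, then with high probability $G=G(n,p)$ satisfies the following.
\begin{enumerate}
\item If $\delta(G)\geq n/2$, then $G$ has the Lehel property.
\item If $\delta(G)<n/2$, then $\cp_2(G)=3$.
\end{enumerate}
\end{theorem}

In case (i) we have $\cp_2(G)=2$, since one may color the edges at a single vertex red and all other edges blue. The known behavior of the minimum degree (Lemma \ref{gumbel}) locates the transition.

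\begin{corollary}
Fix $\ep>0$. With high probability,
\[
\cp_2(G(n,p))=\begin{cases}
3&\text{if }\ C\sqrt{\frac{\log n}{n}}\leq p\leq \frac12+(1-\ep)\sqrt{\frac{\log n}{2n}},\\[4pt]
2&\text{if }\ p\geq \frac12+(1+\ep)\sqrt{\frac{\log n}{2n}}.
\end{cases}
\]
\end{corollary}

By the result of \cite{BD} quoted above, $\cp_2(G(n,p))$ is unbounded when $p=o(\sqrt{\log n/n})$.

\subsection{Notation}

Color $1$ is red and color $2$ is blue. We write $V=V(G)$, and $G_i$ for the spanning subgraph of color $i$. The symbols $N_i$, $\deg_i$, and $e_i$ refer to $G_i$. For sets $A,B$, not necessarily disjoint, $e(A,B)$ is the number of adjacent pairs in $A\times B$. A single vertex is a path of either color, and an $A$--$B$ path starts in $A$ and ends in $B$. A \emph{matching} is any set of disjoint pairs of vertices; a red matching consists of red edges.

A \emph{link} of a pair $xy$ is a common neighbor $w$ of $x$ and $y$. It is an \emph{$i$-link} (a red or blue link) if $xw$ and $yw$ both have color $i$. To \emph{realize} a graph $F$ in color $i$, where $V(F)\subseteq V$, is to choose distinct $i$-links outside $V(F)$ for its edges. This produces a subdivision of $F$ in $G_i$.

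A \emph{$q$-random} subset contains each element independently with probability $q$, and w.h.p.\ means with probability tending to $1$. A statement made for $a\ll b$ holds whenever the positive constant $a$ is small enough in terms of $b$. We always take $n$ large, use natural logarithms, and omit rounding where it does not matter.

\section{Sharpness examples}

The first example gives the lower bound in Theorem \ref{main}(ii). For $p\leq 1/2$ this bound is the observation of Bal and DeBiasio mentioned above.

\begin{proposition}\label{lower}
If $G$ has $n$ vertices and $2\leq\delta(G)<(n-1)/2$, then $\cp_2(G)\geq3$.
\end{proposition}

\begin{proof}
Let $u$ have minimum degree, and set $X=N(u)$ and $Y=V\sm(X\cup\{u\})$, so $|Y|>|X|\geq2$. Color the edges at $u$ and the edges inside $Y$ blue, and all others red. A monochromatic cycle containing $u$ is a vertex or an edge. In a partition into two cycles, the other cycle would therefore contain $Y$ and meet $X$, so it would be red. This is impossible, since $Y$ spans no red edge and $|Y|>|X|$.
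\end{proof}

The second example shows that some slack above $n/2$ is needed in the deterministic part of our proof. We will have this slack because, for any given $p$, the minimum degree of $G(n,p)$ is unlikely to be very close to $n/2$.

\begin{proposition}\label{slack}
Let $n\geq9$ be odd. If an $n$-vertex graph $G$ has a vertex $u$ of degree $(n-3)/2+t$ whose neighborhood contains an independent set $T$ of size $t$, then $G$ does not have the Lehel property.
\end{proposition}

\begin{proof}
Let $X=N(u)\sm T$ and $Y=V\sm(X\cup\{u\})$, so $|Y|=|X|+2$. Color the edges between $X$ and $Y$ red and all others blue. No blue cycle meets both $X$ and $Y$. Hence, in a partition into a red and a blue cycle, the red cycle has at least two vertices, so it avoids $u$ and takes equally many vertices from $X$ and $Y$. The blue cycle is then a triangle on $u$ and two vertices of $T$, a contradiction.
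\end{proof}

\section{Outline of the proof of Theorem \ref{main}}

The main idea comes from DeBiasio and Nelsen \cite{DN}. They show that a dense graph with linear minimum degree and no sparse cut has many short paths between any two vertices. If it is also far from bipartite, then it has short odd cycles through every vertex, and these can be assembled into an absorbing path in the sense of R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS}. A nearly spanning structure can then be made spanning. If instead the robust subgraph is nearly bipartite, the other color has to correct the imbalance between its sides.

We establish this dichotomy at density $p$. Either one color, say red, has a robust nonbipartite subgraph on a set $K$ containing most of the vertices, or the coloring is close to a red cut with two blue sides. To make linearly many connections in a sparse graph, we work with the pairs that have many monochromatic links. These pairs form a dense graph, and the links can be chosen afterwards by Hall's theorem. This device is taken from \cite{KMNSS}.

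The difficulty lies in covering $U=V\sm K$ without wasting a cycle. A vertex of $U$ may have its whole neighborhood inside $U$, and two vertices may have only $O(\log n)$ common neighbors. If $U$ is large, we show that almost all of it can be put on the main blue cycle. The few remaining vertices are attached to the main cycles through a forest of unbounded depth, and those that cannot be attached all fit on one further cycle. When $\delta(G)>n/2$, the vertices of $U$ have enough blue neighbors to make the third cycle unnecessary, unless there is a nearly balanced cut which is nearly monochromatic. That case is handled directly.

Section \ref{sec:prelim} lists the properties of $G(n,p)$ that we use. Section \ref{sec:conabs} contains the connecting and absorbing lemmas, Section \ref{sec:structure} contains the structural results, and Section \ref{sec:proof} completes the proof.

\section{Preliminary material}\label{sec:prelim}

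\begin{lemma}[P\'osa \cite{Po}]\label{posa}
Let $H$ be a graph on $N\geq3$ vertices and let $M$ be a matching on $V(H)$. If $\delta(H)\geq(N+|M|)/2$, then $H\cup M$ has a Hamiltonian cycle containing $M$.
\end{lemma}

The next lemma is the depth-first search argument of \cite{BeKS,Pok}; see \cite{Let2} for an earlier use in $2$-colored random graphs.

\begin{lemma}\label{dfs}
\begin{enumerate}
\item The vertices of any graph can be partitioned into a path (possibly empty) and two sets $S,T$ of equal size with no edge between them.
\item If a balanced bipartite graph has an edge between any two $m$-sets on opposite sides, then it has a path missing fewer than $4m$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
In a depth-first search, let $S$ be the set of finished vertices and $T$ the set of unvisited ones. The other vertices form a path, there is no $S$--$T$ edge, and $|T|-|S|$ drops by one at each step. This gives (i). In (ii), with sides $X$ and $Y$, this path has even order, so $|S\cap X|=|T\cap Y|$ and $|S\cap Y|=|T\cap X|$. Both numbers are less than $m$.
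\end{proof}

\subsection{Probability}

We use the Chernoff bounds of \cite[Chapter 2]{JLR}. If $X$ is a sum of independent $[0,1]$-valued variables with mean $\mu$, then $\Pr(|X-\mu|\geq a\mu)\leq2e^{-a^2\mu/3}$ for $0<a\leq1$, and $\Pr(X\geq x)\leq e^{-x}$ for $x\geq7\mu$. We also use the limit law for the maximum degree \cite[Chapter 3]{Bo}, applied to the complement.

\begin{lemma}[Bollob\'as]\label{gumbel}
Let $1/3\leq p\leq2/3$ and $b_n=\sqrt{p(1-p)n/(2\log n)}$. There is a sequence $a_n=pn-(1+o(1))\sqrt{2p(1-p)n\log n}$ such that $\Pr(\delta(G(n,p))>a_n-yb_n)\to e^{-e^{-y}}$ for every real $y$.
\end{lemma}

From now on we write $D=np^2$.

\begin{definition}[$\gamma$-typical]
An $n$-vertex graph is $\gamma$-typical with density $p$ if $\log n\leq\gamma^2D$ and the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item Every vertex has $(1\pm\gamma)np$ neighbors, and every pair has $(1\pm\gamma)D$ links.
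\item If $|A|,|B|\geq\gamma np$, then $e(A,B)=(1\pm\gamma)p|A||B|$.
\item Every set $S$ spans at most $4|S|(p|S|+\log n)$ edges.
\item For a matching $M$ and a set $Y$ disjoint from its pairs, let $t(M,Y)$ count the $(e,y)\in M\times Y$ for which $y$ is a link of $e$. Then $t(M,Y)\leq7p^2|M||Y|+3(|M|+|Y|)\log n$. If $|M|,|Y|\geq\gamma n$, then $t(M,Y)\geq p^2|M||Y|/2$.
\item If $p\geq1/3$, then there is no independent set of size $\log^2n$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{typical}
If $1/C\ll\gamma<1$ and $p\geq C\sqrt{\log n/n}$, then w.h.p.\ $G(n,p)$ is $\gamma$-typical.
\end{lemma}

\begin{proof}
We have $D\geq C^2\log n$, and (G1) and (G5) are standard. For given $A,B$ with $|A|\leq|B|$, (G2) fails with probability at most $2\exp(-\gamma^2p|A||B|/30)\leq n^{-3|B|}$. For a given $S$, (G3) fails with probability at most $n^{-4|S|}$. The variable $t(M,Y)$ is binomial with mean $p^2|M||Y|$, so the two parts of (G4) fail with probabilities at most $n^{-3|M|-3|Y|}$ and $\exp(-\gamma^2nD/8)$. In each case a union bound finishes the proof.
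\end{proof}

\subsection{Observations on typical graphs}

Until Section \ref{sec:final}, $G$ is a $2$-colored $\gamma$-typical graph and $\gamma\ll1$. We use three consequences of the definition freely.

First, by (G2), if $|A|\geq\gamma np$ then all but $2\gamma np$ vertices have $(1\pm\gamma)p|A|$ neighbors in $A$. Second, upper bounds for smaller sets follow by passing to supersets. Third, suppose that $\gamma\ll q$ and we are given at most $n^3$ sets of size at least $\gamma D$. Since $\gamma D\geq\gamma^{-1}\log n$, a $q$-random set w.h.p.\ contains a $(1\pm1/4)q$ proportion of each of them.

Part (ii) of the next observation is essentially from \cite{KMNSS}.

\begin{observation}\label{hall}
\begin{enumerate}
\item If every $v\in S$ has a list of at least $100(p|S|+\log n)$ of its neighbors, then we can choose two vertices from each list so that all chosen vertices are distinct.
\item Let $\sigma\geq\gamma$, and let $F$ be a graph with $V(F)\subseteq V$, maximum degree at most $2$, and at most $\sigma n/40$ edges. If each edge of $F$ has a list of at least $\sigma D$ links outside $V(F)$, then the lists have distinct representatives.
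\end{enumerate}
\end{observation}

\begin{proof}
We check Hall's condition. In (i), suppose the lists of $S'\subseteq S$ have a union $Y$ with $|Y|<2|S'|$. Then $S'\cup Y$ has fewer than $3|S'|$ vertices and spans at least $50|S'|(p|S|+\log n)$ edges, contrary to (G3).

In (ii), suppose the lists of $f$ edges have a union $Y$ with $|Y|<f$. These edges contain a matching $M$ with $|M|\geq f/3$. By (G4),
\[\sigma D|M|\leq t(M,Y)\leq|M|(7\sigma D/40+12\log n),\]
which is false.
\end{proof}

\begin{observation}\label{count}
Let $\gamma\ll\beta$, let $\sigma=\beta^2/4$, and let $X,Y\subseteq V$. Call a pair of distinct vertices \emph{usable} if it has at least $\sigma D$ $i$-links in $Y$.
\begin{enumerate}
\item If $\deg_i(x,Y)\geq\beta np$, and $\deg_i(y,X)\geq\beta np$ for all $y\in Y$, then $x$ forms a usable pair with at least $\sigma n$ vertices of $X$.
\item If $|S|\geq\gamma np$ and $\deg_i(x,Y)\geq\beta np$ for all $x\in S$, then $S$ contains at least $\sigma|S|^2$ ordered usable pairs.
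\end{enumerate}
\end{observation}

\begin{proof}
Count walks of length two in $G_i$ with middle vertex in $Y$. In (i) at least $4\sigma nD$ of them go from $x$ to $X$. In (ii), by convexity, at least $4\sigma|S|^2D$ of them go from $S$ to $S$. In both cases, closed walks and unusable pairs each account for at most a quarter of the stated number. Each usable pair accounts for at most $2D$ walks.
\end{proof}

\section{Connecting and Absorbing}\label{sec:conabs}

In \cite{DN}, minimum degree, the absence of sparse cuts, and being far from bipartite are separate conditions. We combine them by using the bipartite double cover. The \emph{double cover} of $G_i[K]$ has vertex set $K\times\{0,1\}$, with $(v,0)$ adjacent to $(w,1)$ whenever $vw$ is an edge of $G_i[K]$.

\begin{definition}[$\eta$-robust]
A nonempty set $K\subseteq V$ is $\eta$-robust in color $i$ if, for every $T\subseteq K\times\{0,1\}$ with $|T|\leq|K|$, at least $\eta np|T|$ edges of the double cover of $G_i[K]$ leave $T$. We then write $K^+=\{v\in V:\deg_i(v,K)\geq\eta np\}$.
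\end{definition}

Taking $|T|=1$ shows that $K\subseteq K^+$.

\subsection{Connecting}

\begin{lemma}[Connecting Lemma]\label{connect}
Let $\gamma\ll\mu\ll q,\eta\leq1$ and $\ell=100/\eta^3$. Let $K$ be $\eta$-robust in red, and let $Y$ be a $q$-random subset of $K$. Then w.h.p.\ the following holds.

Suppose we are given at most $\mu n$ pairs $(x_j,y_j)$ of vertices of $K^+\sm Y$, with no vertex occurring more than twice. Prescribe a parity for each pair, which must be odd if $x_j=y_j$. Then there are red $x_j$--$y_j$ paths (cycles if $x_j=y_j$) whose lengths lie between $4$ and $\ell$ and have the prescribed parities, and whose interiors are disjoint subsets of $Y$.
\end{lemma}

\begin{proof}
Let $\sigma=\eta^2/4$. For $x\in K^+$, let $A_x$ be the set of $a\in K\sm\{x\}$ such that $xa$ has at least $\sigma D$ red links in $K$. By Observation \ref{count}(i), $|A_x|\geq\sigma n$.

Fix $x,y\in K^+$, a parity $\pi\in\{0,1\}$, and a set $Z$ of at most $\eta^3n/100$ vertices. We first find a red $A_x$--$A_y$ path in $K\sm Z$ of parity $\pi$ and length at most $\ell/2$. In the double cover, let $T_0=(A_x\sm Z)\times\{0\}$. Obtain $T_{k+1}$ from $T_k$ by adding every vertex outside $Z\times\{0,1\}$ that has at least $\sqrt{np}$ neighbors in $T_k$.

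While $T_k$ misses at least $\sigma n/2$ vertices, at least $\eta^3n^2p/8$ edges leave it. At most $\eta^3n^2p/25$ of these end in $Z\times\{0,1\}$, and at most $2n\sqrt{np}$ end at other vertices outside $T_{k+1}$. Hence $|T_{k+1}\sm T_k|\geq\eta^3n/25$. So for some $k\leq\ell/2$, the set $T_k$ meets $(A_y\sm Z)\times\{\pi\}$. Walk back from such a vertex to $T_0$. There are at least $\sqrt{np}$ choices at each step, so we can avoid repeating a vertex of $G$. This gives the path.

Repeating this argument, we get at least $\eta^3n/(100\ell)$ disjoint such paths for each $x,y,\pi$. Split $Y$ into two $(q/2)$-random sets $Y'$ and $Y''$. W.h.p., for all $x,y,\pi$, more than $\ell\mu n$ of these paths lie in $Y'$, and every pair $xa$ with $a\in A_x$ has at least $q\sigma D/4$ red links in $Y''$.

Given the pairs $(x_j,y_j)$, greedily choose disjoint paths in $Y'$ of the prescribed parities, the $j$th going from some $a_j\in A_{x_j}$ to some $b_j\in A_{y_j}$. The pairs $x_ja_j$ and $y_jb_j$ form a graph of maximum degree at most $2$. Realize it in red through $Y''$ by Observation \ref{hall}(ii).
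\end{proof}

\subsection{Absorbing}

The gadget in the next proof is an odd cycle with connecting paths across it, as in \cite{DN}. In a sparse graph a gadget cannot serve a positive proportion of the vertices, so we build one for each vertex of a reservoir.

\begin{lemma}[Absorbing Lemma]\label{absorb}
Let $\gamma\ll\ep\ll\eta\leq1$, let $K$ be $\eta$-robust in red, and let $K_0$ be an $\eta$-random subset of $K$. Then w.h.p.\ there is a set $A\subseteq K_0$ with the following property. For every family $\cP$ of at most $\ep n$ disjoint red paths in $G-A$ with ends in $K^+$, there is a red cycle with vertex set $A\cup V(\cP)$.
\end{lemma}

\begin{proof}
Choose $\ep\ll q\ll\eta$. Split $K_0$ at random into $W,Y_1,Y_2$, which are random subsets of $K$ of densities $q,(\eta-q)/2,(\eta-q)/2$. W.h.p.\ $1\leq |W|\leq2qn$, and Lemma \ref{connect} lets us connect $2\ell qn$ pairs through each of $Y_1,Y_2$ and $2\ep n$ pairs through $W$.

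Using $Y_1$, find disjoint red odd cycles, one through each $w\in W$. Write the cycle through $w$ as
\[w\,a_1a_2\dots a_k\,b_k\dots b_2b_1\,w,\]
where $k\geq2$ may depend on $w$. Using $Y_2$, add a path $R_j$ from $b_j$ to $a_{j+1}$ for each $1\leq j<k$. In the same application of Lemma \ref{connect}, order $W$ and join the vertex $b_k$ of each cycle to the vertex $a_1$ of the next.

The paths $R_1,\dots,R_{k-1}$ are the rungs of a ladder, and both ends of the last rung are adjacent to $b_k$. From $a_1$ we can enter the first rung either at $a_2$, or at $b_1$ by way of $w$. We can then zigzag through all the rungs and finish at $b_k$. The two resulting $a_1$--$b_k$ paths have the same vertices, except that only the second contains $w$. We therefore have a red path $P^*$ avoiding $W$ into which any subset of $W$ can be inserted without changing the ends.

Let $A=V(P^*)\cup W$. Given $\cP$, join its paths and $P^*$ into one cycle through $W$. Then insert the unused vertices of $W$ into $P^*$.
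\end{proof}

\subsection{Nearly monochromatic pairs}

The only bipartite components we will meet contain almost all edges of $G$ between their sides. For these we find spanning cycles directly.

\begin{lemma}\label{clean}
Let $\gamma\ll\xi\ll\zeta\ll\beta$ and $\sigma=\beta^2/4$. Let $X,Y$ be disjoint sets of size at least $\beta n$ such that all but $\xi n^2p$ of the edges between them have color $i$. Call a pair in $X$ \emph{usable} if it has at least $\sigma D$ $i$-links in $Y$, and \emph{clean} if, in addition, it has at most $\zeta^2D$ other links in $Y$.
\begin{enumerate}
\item There is a set $X^*\subseteq X$ with $|X\sm X^*|\leq\zeta n$ such that each vertex of $X^*$ forms a clean pair with all but $\zeta n$ vertices of $X$.
\item Let $F$ be a set of usable pairs with maximum degree at most $2$, all but $\sigma n/80$ of which are clean. Then at least $\min\{|F|,|Y|-\zeta n\}$ vertices of $Y$ are $i$-links of pairs in $F$.
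\end{enumerate}
\end{lemma}

\begin{proof}
(i) Two applications of (G2) show that at most $4\gamma n^2$ pairs have fewer than $\beta D/2$ links in $Y$. Each edge of the wrong color lies in at most $2np$ paths $xyx'$ with $y\in Y$. So at most $2\xi n^2/\zeta^2$ pairs have more than $\zeta^2D$ links in $Y$ that are not $i$-links. Thus all but $\zeta^2n^2/4$ pairs are clean, which implies (i).

(ii) If $|F|\leq\sigma n/40$, use Observation \ref{hall}(ii). Otherwise $F$ contains a matching $M$ of at least $\gamma n$ clean pairs. If $Y'\subseteq Y$ had size at least $\zeta n$ and contained no $i$-link of a pair in $M$, then (G4) would give $\zeta D|M|/2\leq t(M,Y')\leq\zeta^2D|M|$, which is false.
\end{proof}

Let $X,Y$ be disjoint, and let $\cP$ be a family of disjoint paths, each with at least one edge and with both ends in $X\cup Y$. Let $k_X$ and $k_Y$ count the paths with both ends in $X$ and with both ends in $Y$, respectively. The \emph{excess} is
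\[\exc(X,Y,\cP)=\big(|Y\sm V(\cP)|+k_Y\big)-\big(|X\sm V(\cP)|+k_X\big).\]
Adding to $\cP$ a path with $k$ edges inside $Y$ lowers the excess by $k$, and adding one inside $X$ raises it by $k$.

\begin{lemma}\label{bipham}
Let $\gamma\ll\xi\ll\beta$. Let $X,Y$ be disjoint sets of size at least $\beta n$ with $e_2(X,Y)\leq\xi n^2p$, such that each vertex of $X\cup Y$ has at least $\beta np$ red neighbors on the other side. Let $\cP$ be a family of red paths as above, with $|V(\cP)|\leq\xi np$ and $\exc(X,Y,\cP)=0$. Then there is a red cycle with vertex set $X\cup Y\cup V(\cP)$.
\end{lemma}

\begin{proof}
Choose $\xi\ll\zeta\ll\mu\ll\beta$. Greedily extend the paths so that all their ends lie in $X$; this does not change the excess. Delete their interior vertices from $X$ and $Y$, and represent each path by a \emph{marked} pair consisting of its ends. Now $|Y|=|X|-|\cP|$, and every vertex still has at least $\beta np/2$ red neighbors on the other side that lie on no path. For $y\in Y$, call this set of neighbors $S_y$. We apply Lemma \ref{clean} and Observation \ref{count} in red with $\beta/2$ in place of $\beta$, so $\sigma=\beta^2/16$.

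Draw $\mu n$ elements of $X\times X$ independently and uniformly. Keep a pair if it is usable and disjoint from the marked pairs and from all pairs drawn earlier. The kept pairs form a matching $M$. Fix $y\in Y$. The probability that more than half of $S_y$ is ever drawn is at most $e^{-|S_y|/2}$. Until that happens, Observation \ref{count}(ii) shows that each new pair is kept and lies in $S_y$ with conditional probability at least $\sigma^2p^2$. By comparison with a binomial variable and a union bound, we can fix $M$ so that
\begin{equation}\label{manypairs}
\text{every $y\in Y$ is a red link of at least $\mu^2D$ pairs of $M$.}
\end{equation}

Start with the matching formed by $M$ and the marked pairs. By Observation \ref{count}(i), we can greedily add usable pairs joining vertices of $X\sm X^*$ to unused vertices of $X^*$, until every vertex of $X\sm X^*$ has degree two. The result is a union of disjoint paths with ends in $X^*$ and with at most $2\mu n$ edges in total. Replace each path by the pair of its ends, and apply Lemma \ref{posa} to the graph of clean pairs on the vertices that remain. We obtain a Hamiltonian cycle on $X$ that contains all these paths and whose other edges are clean. Let $F$ be its set of unmarked edges. Since $|F|=|Y|$, it is enough to realize $F$ in red through $Y$.

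Suppose Hall's condition fails for $F'\subseteq F$, and let $Y'$ be the set of vertices of $Y$ that are red links of no pair in $F'$. Then $|F\sm F'|<|Y'|$, and Lemma \ref{clean}(ii) gives $|Y'|\leq\zeta n$. By \eqref{manypairs} and (G4),
\[\mu^2D|Y'|\leq t(M\sm F',Y')\leq(7\zeta D+6\log n)|Y'|,\]
a contradiction.
\end{proof}

The next lemma supplies the blue paths and cycles that will correct the excess.

\begin{lemma}\label{lengths}
Let $\gamma\ll\xi\ll\beta$, let $Y\subseteq V$ span at most $\xi n^2p$ red edges, and let $t$ be an integer with $0\leq t\leq|Y|-\beta n$.
\begin{enumerate}
\item $Y$ contains a blue cycle on exactly $t$ vertices.
\item If $t\geq2$ and $L_1,L_2\subseteq Y$ have size at least $\beta n$, then $Y$ contains a blue $L_1$--$L_2$ path on exactly $t$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), put $L_1=L_2=Y$. Split $Y$ into halves $Y_1,Y_2$ so that $Y_1$ contains at least a third of each $L_j$. Choose $\xi\ll\zeta\ll\beta$, and apply Lemma \ref{clean} in blue to $(Y_1,Y_2)$ with $\beta/3$, obtaining $X^*\subseteq Y_1$. By (G2) there is a blue edge $xx'$ with $x\in L_1\cap X^*$ and $x'\in L_2\cap X^*$.

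In the graph of clean pairs on $X^*$, each vertex has at most $\zeta n$ nonneighbors. So for $k\leq t/2$ we can greedily build a clean cycle with $k$ edges if $k\geq3$. We can also build a clean path with $k$ edges from any given vertex, avoiding one other given vertex. It can be made to end in $L_2$ if $k\geq1$, and at any prescribed further vertex if $k\geq2$. By Lemma \ref{clean}(ii) and Hall's theorem, each of these can be realized in blue through $Y_2$.

For (ii), realize a clean path from $x$ to $L_2$ if $t$ is odd. If $t$ is even, use $xx'$, followed when $t>2$ by a realized clean path from $x'$ to $L_2$.

For (i), the cases $t\leq2$ are clear. For $t=4$, take a clean pair with two of its blue links. For even $t\geq6$, realize a clean cycle. For odd $t\geq5$, use $xx'$ and a realized clean $x$--$x'$ path. Finally let $t=3$. Applying (G2) inside neighborhoods shows that $Y$ spans at least $\beta^3n^3p^3/60$ triangles. At most $2D\cdot\xi n^2p=2\xi n^3p^3$ of them have a red edge, so one is blue.
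\end{proof}

\section{Robust component structure}\label{sec:structure}

\begin{lemma}[Main structural lemma]\label{structure}
Let $\gamma\ll\eta\ll\xi\ll c\ll1$. After possibly exchanging the colors, one of the following holds.
\begin{enumerate}
\item There is a partition $V=K\cup U$ such that $K$ is $\eta$-robust in red, $|U|\leq cn$, and $\deg_1(u,K)\leq\deg(u,U)+\eta np$ for all $u\in U$.
\item There is a partition $V=X_0\cup Y_0$ with $|X_0|,|Y_0|\geq cn/2$ such that at most $\xi n^2p$ edges are either blue and between the parts, or red and inside a part.
\end{enumerate}
\end{lemma}

\begin{proof}
For $S\subseteq V\times\{0,1\}$, let $\partial_iS$ be the number of edges leaving $S$ in the double cover of $G_i$. Call $S$ \emph{sparse in color $i$} if $2cn\leq|S|\leq2n-2cn$ and $\partial_iS<2\eta n^2p$.

\smallskip\noindent\textbf{Case 1} (Some color, say red, has no sparse set).
Among the sets $S$ with $|S|\leq4cn$, take one that maximizes $\phi(S)=\eta np|S|-\partial_1S$, and subject to this is largest. Since $\phi(S)\geq0$, we have $\partial_1S\leq4c\eta n^2p$, and hence $|S|<2cn$.

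Let $S'$ be the image of $S$ under exchanging $0$ and $1$, so $\phi(S')=\phi(S)$. Cut functions are submodular, so $\phi(S\cup S')+\phi(S\cap S')\geq2\phi(S)$. Thus $S\cup S'$ is also a maximizer, and $S=S'$. Write $S=U\times\{0,1\}$ and $K=V\sm U$.

Let $T\subseteq K\times\{0,1\}$ with $|T|\leq|K|$, and consider the edges from $T$ to $(K\times\{0,1\})\sm T$. If $|T|\leq2cn$, then $\phi(S\cup T)\leq\phi(S)$ shows that there are at least $\eta np|T|$ of them. Otherwise there are at least $\partial_1T-\partial_1S\geq\eta n^2p$. So $K$ is $\eta$-robust. For $u\in U$, the inequality $\phi(S\sm\{(u,0)\})\leq\phi(S)$ says that $\deg_1(u,K)\leq\deg_1(u,U)+\eta np$. Hence (i) holds.

\smallskip\noindent\textbf{Case 2} (Each color $i$ has a sparse set $S_i$).
Partition $V$ into $I_i,O_i,X_i,Y_i$ according to whether $S_i$ contains both copies of a vertex, neither copy, only copy $0$, or only copy $1$. Then $|I_i|,|O_i|\leq(1-c)n$. Call an edge of color $i$ \emph{regular} if it lies inside $I_i$, inside $O_i$, or between $X_i$ and $Y_i$. Every other edge contributes to $\partial_1S_1$ or $\partial_2S_2$, so all but $4\eta n^2p$ edges of $G$ are regular.

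The two partitions have a common refinement into $16$ cells. Call a cell \emph{big} if it has at least $3\sqrt\eta n$ vertices. The other cells contain at most $48\sqrt\eta n$ vertices in total, so none of $I_1,O_1,I_2,O_2$ contains all the big cells. By (G2), there is a regular edge inside each big cell and between any two big cells.

Any two big cells therefore lie in a common class of $\{I_i,O_i,X_i\cup Y_i\}$ for some $i$. If the union of two equivalence relations is the complete relation, then one of them is complete. So we may assume that all big cells lie in $X_1\cup Y_1$.

Regular edges inside $X_1$ are blue. Hence each big cell in $X_1$ lies in $I_2$ or $O_2$, and they all lie in the same one of these sets. The same holds for $Y_1$. After possibly exchanging the names $I_2$ and $O_2$, the big cells of $X_1$ lie in $I_2$ and those of $Y_1$ lie in $O_2$.

Put $X_0=X_1$ and $Y_0=V\sm X_1$. Both sets have size at least $cn-48\sqrt\eta n$. An edge of the kind counted in (ii) is either not regular or meets a cell that is not big. There are at most $(4\eta+96\sqrt\eta)n^2p\leq\xi n^2p$ such edges.
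\end{proof}

A nearly red cut can be adjusted to have large minimum degree.

\begin{observation}\label{adjust}
Let $\gamma\ll\xi\ll\beta$. Let $V=X_0\cup Y_0$ be a partition with $|X_0|,|Y_0|\geq10\beta n$ and $e_2(X_0,Y_0)\leq\xi n^2p$. By moving at most $\sqrt\xi n$ vertices we can obtain a partition $V=X\cup Y\cup U$ in which each vertex of $X\cup Y$ has at least $\beta np$ red neighbors on the other side, and each vertex of $U$ has fewer than $2\beta np$ red neighbors in $X\cup Y$.
\end{observation}

\begin{proof}
Repeatedly delete a vertex with fewer than $\beta np$ red neighbors remaining on the other side. Suppose that $\sqrt\xi n/2$ vertices get deleted from one side, and consider the first time this happens. By (G2), these vertices have on average at least $8\beta np$ neighbors remaining on the other side. This gives at least $3\beta\sqrt\xi n^2p$ blue edges across the cut, a contradiction.

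Now, as long as some deleted vertex has at least $\beta np$ red neighbors on one side, add it to the other side. Let $U$ be the set of vertices that are never added back.
\end{proof}

The following lemma is the reason that exceptional vertices cost only one cycle. The process in its proof is a version of the maximal extensions of \cite{DN}, run at the scale of the codegree $D$.

\begin{lemma}\label{exceptional}
Let $\gamma\leq\lambda\ll1$, and let $V=K\cup B\cup Q$ be any partition with $|Q|\leq\lambda np$, where empty parts are allowed. Then $Q$ can be covered by one monochromatic cycle and at most $|Q|$ paths, all disjoint and with at most $\sqrt\lambda np$ vertices in total. Each path has at least three vertices, and is either red with both ends in $K$ or blue with both ends in $B$.
\end{lemma}

\begin{proof}
Let $\theta=10^4\lambda$, and define
\[B'=\{v\in B:\deg_1(v,K)<\theta D\},\qquad K'=\{v\in K:\deg_2(v,B)<\theta D\}.\]
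If both sets had subsets of size $s=3\theta np$, there would be fewer than $2\theta Ds=\frac23ps^2$ edges between these subsets, contrary to (G2). The statement is symmetric under exchanging $K$ with $B$ and red with blue, so assume $|B'|<3\theta np$. Let $T=Q\cup B'$. Then $|T|\leq4\theta np$.

Start with $S=T$. As long as some $v\in S$ has at least $D/10$ red neighbors outside the current set $S$, record these neighbors as $L(v)$ and remove $v$ from $S$. From now on, $S$ denotes the final set.

Call $v\in S$ \emph{heavy} if $\deg(v,S)\geq D/10$. By (G3), at most half of $S$ is heavy. By (G1), two vertices of $S$ that are not both heavy have at least $(1-\gamma)D-3D/10\geq D/2$ blue links outside $S$.

Partition $V$ randomly into $V_1,V_2,V_3$ so that each class contains at least a quarter of each of these sets of links, of each $L(v)$, and of $N_1(v)\cap K$ for each $v\in B\sm B'$.

We first build the cycle $C_0$. If $|S|\leq1$, let $C_0=S$. If $|S|=2$, use two blue links in $V_3\sm S$. Otherwise, order $S$ cyclically with no two heavy vertices consecutive, and realize this cycle in blue through $V_3\sm S$ by Observation \ref{hall}(ii).

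Next, use Observation \ref{hall}(i) to give every $v\in T\sm V(C_0)$ two \emph{children} in $L(v)\cap V_1$, with all children distinct. No child lies on $C_0$. Each child either lies outside $T$ or was removed from $S$ before its parent. So we obtain a red rooted forest, disjoint from $C_0$, in which the vertices of $T\sm V(C_0)$ have two children each and the leaves lie outside $T$.

Take a root that is not a leaf, descend from it to a leaf through each of its two children, and delete the resulting path. Every remaining vertex of $T$ still has both its children. Repeating this covers $T\sm V(C_0)$ by disjoint red paths with ends in $V_1\sm T$. Keep only the paths that meet $Q$.

At most $2\lambda np$ ends of these paths are outside $K$. They lie in $B\sm B'$, so each has at least $\theta D/4$ red neighbors in $K\cap V_2$. No vertex of $K\cap V_2$ has been used so far. By Observation \ref{hall}(i), we can extend these ends to distinct vertices of $K$. In total we have used at most $3|T|+2|Q|\leq\sqrt\lambda np$ vertices.
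\end{proof}

\section{From paths to cycles}\label{sec:proof}

\subsection{Nearly spanning paths}

The next lemma takes the place of the connected matchings in \cite{DN}. Its second part lets us prescribe where the blue path ends, and is the source of the constant $1/2$.

\begin{lemma}\label{almost}
Let $\gamma\ll\ep\leq1$ and $V'\subseteq V$.
\begin{enumerate}
\item $V'$ can be partitioned into a blue cycle and at most $\ep n$ red paths.
\item Let $L_1,L_2\subseteq V'$ intersect. Suppose that every $A\subseteq V'$ which contains $L_1$ or $L_2$ and has $e_2(A,V'\sm A)\leq\ep n^2p$ satisfies $|A|\geq|V'|/2$. Then $V'$ can be partitioned into a blue $L_1$--$L_2$ path and at most $\ep n$ red paths.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu=\ep/100$ and $\tau=\nu^3$. Vertices left uncovered will be counted as one-vertex red paths.

We begin with (ii). For $j=1,2$, start from $L_j$, and in each round add all vertices of $V'$ with at least $\sqrt{np}$ blue neighbors in the current set. Stop just before the first round that would add at most $\tau n$ vertices, and call the resulting set $A_j$. Then $e_2(A_j,V'\sm A_j)\leq3\tau n^2p$, so $|A_j|\geq|V'|/2$. There were at most $1/\tau$ rounds. Hence each vertex of $A_j$ is joined to $L_j$ by a blue path in $V'$ of length at most $1/\tau$, which can be chosen to avoid any $2/\tau$ other vertices.

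The disjoint sets $A_1\sm A_2$ and $V'\sm A_1$ each have size at most $|V'|/2$. So we can make their sizes equal by adding vertices of $A_1\cap A_2$ to the smaller one. At most $6\tau n^2p$ blue edges join the two resulting sets. By (G2) and Lemma \ref{dfs}(ii), one red path covers all but $4\nu n$ of their vertices.

The vertices of $V'$ outside these two sets lie in $A_1\cap A_2$. By Lemma \ref{dfs}(i), they split into a red path and two sets $S,T$ of equal size such that all edges between $S$ and $T$ are blue. If $|S|\leq10\nu n$, take a single vertex of $L_1\cap L_2$ as the blue path.

Otherwise, choose distinct $s_1,s_2\in S$, each with at least $5\nu np$ neighbors in $T$. Choose disjoint blue paths $R_j$ from $s_j$ to $L_j$ of length at most $1/\tau$. Choose disjoint sets $T_j\subseteq N(s_j)\cap T$ of size $\nu np$ that avoid these paths. Remove $R_1,R_2,T_1,T_2$ from $S$ and $T$, and discard vertices to balance the two sides. By (G2) and Lemma \ref{dfs}(ii), what remains contains a blue path $P$ that alternates between $S$ and $T$ and misses at most $9\nu n$ vertices of $S\cup T$.

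By (G2), one of the first $\nu n$ vertices of $S$ on $P$ has a neighbor in $T_1$, and one of the last $\nu n$ has a neighbor in $T_2$. Shorten $P$ to end at these two vertices, and extend it through $T_j$ and $R_j$ to a blue $L_1$--$L_2$ path.

In either case, remove the vertices of the blue path from the two red paths. This creates a bounded number of new pieces, so there are at most $30\nu n$ red paths in total.

For (i), apply Lemma \ref{dfs}(i) to $G_1[V']$ to get a red path and sets $S,T$. If $|S|\leq10\nu n$, take the empty blue cycle. Otherwise, take an alternating blue path missing at most $4\nu n$ vertices of $S\cup T$. Close a cycle with an edge from one of its first $\nu n$ vertices in $S$ to one of its last $\nu n$ vertices in $T$.
\end{proof}

For the rest of the paper, fix constants
\[\gamma\ll\rho\ll\ep\ll\eta\ll\xi\ll\beta\ll c\ll\omega\ll1.\]
Lemma \ref{structure} leaves us with two cases.

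In the \emph{robust case} we have the partition $V=K\cup U$ of Lemma \ref{structure}(i).

In the \emph{split case} we apply Observation \ref{adjust} to the partition in Lemma \ref{structure}(ii). This gives $X,Y,U$, named so that $|Y|\geq|X|\geq cn/3$, and we put $K=X\cup Y$. Here $|U|\leq\sqrt\xi n$, and at most $\xi^{1/3}n^2p$ edges are blue between $X$ and $Y$ or red inside $X$ or $Y$.

\subsection{Three cycles}

\begin{proposition}\label{three}
$G$ has a partition into three monochromatic cycles.
\end{proposition}

\begin{proof}
In the robust case put $Y=K$ and $\kappa=3c$. In the split case put $\kappa=2\beta$. Let $U'$ be the set of $u\in U$ with
\[\deg_1(u,K)\leq\kappa np\qquad\text{and}\qquad\deg_2(u,Y)\geq0.4np.\]
By (G2), all but $4\gamma np$ vertices have at most $2cnp$ neighbors in $U$ and at least $0.45np$ neighbors in $Y$. So $|U\sm U'|\leq4\gamma np$ in both cases.

We first choose a set $B\subseteq U$, almost all of which will go on the main blue cycle. If $|U|\leq\rho np$, let $B=\emptyset$. Otherwise, let $J$ be the graph on $U'$ whose edges are the pairs with at least $D/5$ blue links in $Y$. Let $S$ be the set of vertices with at least $|U'|/10$ nonneighbors in $J$, and let $B=U'\sm S$.

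We claim that $|S|<\gamma np$. For $u\in S$, all but $2\gamma np$ vertices have at least $0.3D$ neighbors in $N_2(u)\cap Y$. So there are at least $|U'|/20$ vertices $u'\in U'$ with at least $D/10$ red neighbors in that set. If $|S|\geq\gamma np$, then (G2) gives
\[\frac{|S||U'|D}{200}\leq\sum_{u'\in U'}e\big(S,N_1(u')\cap K\big)\leq2\kappa D|S||U'|,\]
a contradiction.

Apply Lemma \ref{exceptional} with $Q=U\sm B$, taking $\lambda=\rho$ if $B=\emptyset$ and $\lambda=5\gamma$ otherwise. We get a cycle $C_0$, a family $\cP_1$ of red paths with ends in $K$, and a family $\cP_2$ of blue paths with ends in $B$. Let $Z$ be the set of all their vertices, so $|Z|\leq\sqrt\lambda np$. We will partition $G-C_0$ into a red cycle and a blue cycle.

If $B\neq\emptyset$, we need some further preparation. Let $B^*$ consist of $B\sm Z$ and the ends of the paths in $\cP_2$. Represent each of these paths by a \emph{marked} pair consisting of its ends. Let $J^*$ be the graph on $B^*$ whose edges are the pairs with at least $D/10$ blue links in $Y\sm Z$. At most $2\gamma np$ vertices have $D/10$ or more neighbors in $Z$, and an edge of $J[B^*]$ can be missing from $J^*$ only if it joins two such vertices. Therefore
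\begin{equation}\label{Jdeg}
\delta(J^*)\geq0.8|B^*|\qquad\text{and}\qquad|\cP_2|\leq|B^*|/100.
\end{equation}

Let $L$ be the set of vertices of $K$ with at least four blue neighbors in $B\sm Z$. At most $\kappa np|B\sm Z|+3n$ edges join $K\sm L$ to $B\sm Z$, and $|B\sm Z|\geq\rho np/2$. By (G2),
\begin{equation}\label{Lbig}
|K\sm L|\leq2\kappa n.
\end{equation}

\smallskip\noindent\textbf{Case 1} (The robust case).
Since $|Z|\leq\eta np/2$, the set $K'=K\sm Z$ is $(\eta/2)$-robust, and $K\subseteq(K')^+$. Choose disjoint random subsets $K_0,W$ of $K'$ of densities $\eta/2$ and $\ep/4$. We may assume that:
\begin{itemize}
\item $|K_0|\leq\eta n$ and $|W|\leq\ep n/3$;
\item $K_0$ contains a set $A$ as in Lemma \ref{absorb};
\item if $B\neq\emptyset$, each edge of $J^*$ has at least two blue links in $W$ and at least $D/20$ in $K'\sm(K_0\cup W)$.
\end{itemize}

If $B=\emptyset$, use Lemma \ref{almost}(i) to partition $K'\sm A$ into a blue cycle and at most $\ep n/3$ red paths. By the choice of $A$, one red cycle spans $A$, these paths, and $\cP_1$, so we are done.

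Suppose $B\neq\emptyset$. By \eqref{Jdeg} and Lemma \ref{posa}, there is a Hamiltonian cycle $H$ on $B^*$ that contains the marked pairs and has its other edges in $J^*$. Since $|B^*|\leq cn$, Observation \ref{hall}(ii) realizes its unmarked edges in blue through $K'\sm(K_0\cup W)$.

Let $V'$ be the set of unused vertices of $K'\sm(A\cup W)$. By \eqref{Lbig}, $|L\cap V'|>n/2$. So Lemma \ref{almost}(ii) partitions $V'$ into at most $\ep n/3$ red paths and a blue path with both ends in $L$. Extend the blue path at its two ends to distinct vertices $u_1,u_2\in B\sm Z$.

Orient $H$, delete the edges going out of $u_1$ and $u_2$, and add $u_1u_2$ as a marked pair representing the new blue path. This gives a Hamiltonian path $v_1\dots v_N$ on $B^*$ containing all marked pairs. By \eqref{Jdeg}, there is an index $1<j<N-1$ such that $v_1v_{j+1},v_jv_N\in J^*$ and $v_jv_{j+1}$ is unmarked. Replace $v_jv_{j+1}$ by these two edges, and realize them through $W$.

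We now have a blue cycle that contains $B^*$, the paths of $\cP_2$, and the blue path in $V'$. Regard the three released links and the unused vertices of $W$ as one-vertex red paths. Together with $\cP_1$ and the red paths in $V'$, they form a family of at most $\ep n$ red paths with ends in $K$. The set $A$ completes them to the required red cycle.

\smallskip\noindent\textbf{Case 2} (The split case).
Choose disjoint $\beta$-random subsets $K_0,W$ of $K\sm Z$. We may assume that:
\begin{itemize}
\item $|K_0|,|W|\leq2\beta n$;
\item each vertex of $X\cup Y$ has at least $\beta^2np/2$ red neighbors in $K_0$ on the other side, and $|K_0\cap X|,|K_0\cap Y|\geq\beta^2n$;
\item if $B\neq\emptyset$, each edge of $J^*$ has at least $\beta D/20$ blue links in $W\cap Y$.
\end{itemize}
Let $X'=X\sm(Z\cup K_0\cup W)$ and $Y'=Y\sm(Z\cup K_0\cup W)$. Let $\Delta$ be the excess with respect to $\cP_1$ after the vertices of $C_0$ and $\cP_2$ are deleted from $X$ and $Y$. Then $\Delta=|Y|-|X|\pm2|Z|$.

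If $B=\emptyset$, use Lemma \ref{lengths}(i) to find a blue cycle $C_1$ on $|\Delta|$ vertices. Take it in $Y'$ if $\Delta\geq0$ and in $X'$ otherwise. There is room for it because $|X|\geq cn/3$ and $\beta\ll c$.

If $B\neq\emptyset$, let $h=|B^*|-|\cP_2|-2$, and note that $h\leq\sqrt\xi n$. Choose integers $a,b$ with $\min\{a,b\}=2$ and $b-a=\Delta-h$. By \eqref{Lbig} and Lemma \ref{lengths}(ii), there are blue paths on $a$ vertices in $X'$ and on $b$ vertices in $Y'$, with all four ends in $L$. Extend them to four distinct vertices of $B\sm Z$, and represent them by two more marked pairs. By Lemma \ref{posa}, there is a Hamiltonian cycle on $B^*$ consisting of all marked pairs and $h$ edges of $J^*$. Realize these $h$ edges through $W\cap Y$ by Observation \ref{hall}(ii). This gives a blue cycle $C_1$ containing $B^*$ and $\cP_2$.

In both situations, deleting $C_0$ and $C_1$ from $X$ and $Y$ leaves excess zero and does not touch $K_0$. By Lemma \ref{bipham}, a red cycle spans all remaining vertices.
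\end{proof}

\subsection{Two cycles}

In this subsection we assume that
\begin{equation}\label{dirac}
\delta(G)\geq n/2+n^{1/3}.
\end{equation}
By (G1), this implies $p\geq0.49$. Hence any two vertices $u,v$ satisfy
\begin{equation}\label{pairs}
|N(u)\cap N(v)|\geq0.23n\qquad\text{and}\qquad|N(u)\cup N(v)|\geq0.73n.
\end{equation}
Call the coloring \emph{extremal} if $V$ has a partition into two parts of size at least $(1/2-\omega)n$ such that some color appears on at most $\omega n^2p$ edges between them.

\begin{proposition}\label{nonextremal}
If \eqref{dirac} holds and the coloring is not extremal, then $G$ has a partition into a red cycle and a blue cycle.
\end{proposition}

\begin{proof}
In both the robust and the split case, every vertex of $U$ has at most $2cn$ red neighbors in $K$. So any two vertices of $U$ have at least $n/5$ blue links in $K$. If $U\neq\emptyset$, we can therefore greedily cover $U$ by a blue path $P$ on $2|U|-1$ vertices that avoids any given $cn$ vertices of $K$. Its ends $u_1,u_2$ lie in $U$, and coincide if $|U|=1$.

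\smallskip\noindent\textbf{Case 1} (The robust case).
Take a set $A\subseteq K$ from Lemma \ref{absorb} with $|A|\leq2\eta n$. If $U=\emptyset$, apply Lemma \ref{almost}(i) to $V\sm A$ and absorb the red paths.

Otherwise, choose $P$ to avoid $A$. Let $V'=V\sm(A\cup V(P))$ and $L_j=N_2(u_j)\cap V'$. Then $|V\sm V'|\leq3cn$, the sets $L_1,L_2$ intersect, and $|L_j|\geq(1/2-6c)n$.

Suppose that $L_j\subseteq A'\subseteq V'$, that $|A'|<|V'|/2$, and that $e_2(A',V'\sm A')\leq\ep n^2p$. Then $e_2(A',V\sm A')\leq\ep n^2p+3cn^2\leq\omega n^2p$, so the coloring is extremal, a contradiction. Hence Lemma \ref{almost}(ii) applies. Its blue path forms a cycle with $P$, and its red paths are absorbed by $A$.

\smallskip\noindent\textbf{Case 2} (The split case).
Since the coloring is not extremal, $|Y|\geq(1/2+\omega/2)n$. By \eqref{dirac}, each vertex of $U$ has at least $\omega n/4$ blue neighbors in $Y$. Choose a $\beta$-random set $K_0\subseteq K$ with the properties listed in Case 2 of Proposition \ref{three}, and choose $P$ to avoid it. Take $P$ to be empty if $U$ is.

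Let $\Delta=|Y\sm V(P)|-|X\sm V(P)|$ and $Y'=Y\sm(K_0\cup V(P))$. Then $2\leq\Delta\leq|Y'|-\beta n$. By Lemma \ref{lengths}, there is a blue cycle consisting of $P$ and exactly $\Delta$ vertices of $Y'$. Lemma \ref{bipham} gives a red cycle on the remaining vertices.
\end{proof}

\begin{proposition}\label{extremal}
If \eqref{dirac} holds and the coloring is extremal, then $G$ has a partition into a red cycle and a blue cycle.
\end{proposition}

\begin{proof}
Assume that blue is the rare color across the cut, and let $m=\sqrt\omega n$. Apply Observation \ref{adjust} with $\omega$ and $1/100$ in place of $\xi$ and $\beta$. In this proof, $X,Y,U$ denote the resulting sets. We have $|U|\leq m$ and $\big||X|-|Y|\big|\leq3m$, and every vertex of $U$ has fewer than $n/50$ red neighbors in $X\cup Y$.

Call a vertex \emph{weak} for a side ($X$ or $Y$) if it has fewer than $n/10$ neighbors there. By \eqref{pairs}, each side has at most one weak vertex. If a weak vertex lies in $U$ and has at least four red neighbors in $X\cup Y$, make it the middle of a red three-vertex path with ends in $X\cup Y$, and remove it from $U$. This gives a family $\cP$ of at most two paths, which we choose to be disjoint. All later choices avoid $V(\cP)$.

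For a blue cycle $C_1$ that contains $U$ and has at most $10m$ vertices, put
\[\Delta(C_1)=\exc\big(X\sm V(C_1),\,Y\sm V(C_1),\,\cP\big).\]
Then $|\Delta(C_1)|\leq14m$. By Lemma \ref{bipham}, with $200\sqrt\omega$ and $1/200$ in place of $\xi$ and $\beta$, it is enough to achieve the following.
\begin{itemize}
\item[$(*)$] Find such a cycle $C_1$, together with disjoint red paths that avoid $C_1$ and have $|\Delta(C_1)|$ edges in total. The paths must lie in $Y$ if $\Delta(C_1)>0$ and in $X$ if $\Delta(C_1)<0$.
\end{itemize}

Call a side \emph{rich} if it spans a red matching of size $30m$. In a rich side, the paths in $(*)$ always exist. A side that is not rich spans at most $60mn$ red edges. So Lemma \ref{lengths}, with $\beta=1/100$, applies to its unused vertices.

We now choose an initial cycle $C_1$. If $|U|\leq1$, let $C_1=U$. Otherwise, order $U$ cyclically, which creates $|U|$ \emph{gaps} between consecutive vertices. By \eqref{pairs}, the two ends of each gap have at least $n/20$ blue links in one of the sides. Fill the gap with one of these links, using distinct links for distinct gaps.

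Let $\Delta=\Delta(C_1)$, so $|\Delta|\leq5m$. By $(*)$ and the symmetry between the sides, we may assume that $\Delta>0$ and that $Y$ is not rich. If $U=\emptyset$, replace $C_1$ by a blue cycle on $\Delta$ vertices in $Y$. If some gap is filled in $Y$, refill it with a blue path on $\Delta+1$ vertices in $Y$. In both cases the excess becomes zero. So assume that $U\neq\emptyset$ and that every gap is filled in $X$.

A vertex of $U$ that is not weak for $Y$ has at least $n/20$ blue neighbors in $Y$. Suppose that $|U|\leq2$ and that $z\in U$ is weak for $Y$. By \eqref{dirac},
\[\deg(z,Y)\geq\frac{|Y|-|X|}{2}+n^{1/3}-4.\]
Also $\Delta\leq|Y|-|X|+4$, and $z$ has at most three red neighbors in $Y$. So $z$ has at least $\Delta/2+n^{1/3}-13$ blue neighbors in $Y\sm V(\cP)$, and none of them is weak for $Y$. If $\lceil\Delta/2\rceil$ of them have at least $n/20$ red neighbors in $Y$, then disjoint red three-vertex paths centered at them give $(*)$, after dropping an edge if $\Delta$ is odd. We may therefore assume that there is a set
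\begin{equation}\label{Tset}
T\subseteq(N_2(z)\cap Y)\sm V(\cP)\quad\text{with}\quad|T|\geq n^{1/4}\quad\text{and}\quad\deg_2(t,Y)\geq n/20\text{ for all }t\in T.
\end{equation}

\smallskip\noindent\textbf{Case 1} ($|U|\geq2$).
Refill one gap with a blue path on $\Delta+3$ vertices in $Y$. If some gap has neither end weak for $Y$, Lemma \ref{lengths}(ii) does this directly. Otherwise $|U|=2$ and \eqref{Tset} applies; we start the path at a vertex of $T$ and use the lemma for the other $\Delta+2$ vertices.

The old link returns to $X$, so the excess is now $-4$. If $X$ is rich, then $(*)$ holds. If not, refill another gap with a blue path on five vertices in $X$, which makes the excess zero.

\smallskip\noindent\textbf{Case 2} ($U=\{u\}$).
It is enough to find a blue cycle consisting of $u$ and $\Delta$ vertices of $Y$. For $\Delta=1$, take an edge. For $\Delta\geq2$ and $u$ not weak for $Y$, use Lemma \ref{lengths}(ii). So let $u=z$ be weak for $Y$, with $T$ as in \eqref{Tset}.

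If $\Delta\geq4$, join two vertices of $T$ by a blue path with $\Delta-2$ interior vertices in $Y$. Finally, let $\Delta\in\{2,3\}$. If $T$ spans a red matching of size three, then $(*)$ holds with $C_1=\{u\}$. Otherwise, deleting at most four vertices of $T$ leaves only blue edges. By (G5), what remains contains a blue path on $\Delta$ vertices, and this path forms the required cycle with $u$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:final}

\begin{proof}
Choose $1/C\ll\gamma$, and let $G=G(n,p)$. By Lemma \ref{typical}, w.h.p.\ $G$ is $\gamma$-typical; in particular $\delta(G)\geq2$. Moreover, w.h.p.
\[\delta(G)\notin[\,n/2-1,\ n/2+n^{1/3}\,].\]
For $1/3\leq p\leq2/3$ this follows from Lemma \ref{gumbel}, since the limit distribution is continuous and $n^{1/3}=o(b_n)$. For other $p$ it follows from (G1).

If $\delta(G)\geq n/2$, then \eqref{dirac} holds, so $G$ has the Lehel property by Propositions \ref{nonextremal} and \ref{extremal}. Otherwise $\delta(G)<n/2-1$, and Propositions \ref{lower} and \ref{three} give $\cp_2(G)=3$.
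\end{proof}

\section{Conclusion}

Theorem \ref{main} concerns one value of $p$ at a time, and it does not extend to a hitting time statement. For odd $n$, Proposition \ref{slack} with $t=2$ shows that w.h.p.\ the Lehel property still fails at the moment when the random graph process reaches minimum degree $n/2$. It would be interesting to identify the step from which the property holds.

We have also not determined $\cp_2(G(n,p))$ for $p=a\sqrt{\log n/n}$ when $a$ is a fixed constant smaller than $C$. In particular, for which values of $a$ do three cycles suffice?

\end{document}
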